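# A short self-contained proof of the fine classification of conjunctive queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Müller showed that the homomorphism problem for a class of structures whose cores have bounded treewidth falls into one of three cases under parameterized logspace reductions. The case is determined by the pathwidth and tree depth of the cores. We prove this theorem from the definitions. One construction gives all the reductions, in both directions, and one greedy graph search replaces the two excluded-minor theorems. The proof does not need the original assumption of bounded arity.

## 1. Introduction

For a class $\mathcal A$ of finite relational structures, $p\text{-Hom}(\mathcal A)$ is the following problem: given $\mathbf A\in\mathcal A$ and a structure $\mathbf B$, decide whether there is a homomorphism $\mathbf A\to\mathbf B$. The parameter is the size of $\mathbf A$. Equivalently, it is the evaluation problem for a class of Boolean conjunctive queries.

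For a tree $T$, let $T^*$ be $T$ expanded by a unary relation $\{t\}$ for each vertex $t$. Let $\mathcal T^*$ be the class of all these structures, and let $\mathcal P^*$ be the subclass in which $T$ is a path with at least two vertices.

**Theorem.** *Let $\mathcal A$ be a decidable class of structures such that $\mathrm{core}(\mathcal A)$ has bounded treewidth.*

1. *If $\mathrm{core}(\mathcal A)$ has unbounded pathwidth, then $p\text{-Hom}(\mathcal A)\equiv_{\rm pl}p\text{-Hom}(\mathcal T^*)$.*
2. *If $\mathrm{core}(\mathcal A)$ has bounded pathwidth and unbounded tree depth, then $p\text{-Hom}(\mathcal A)\equiv_{\rm pl}p\text{-Hom}(\mathcal P^*)$.*
3. *If $\mathrm{core}(\mathcal A)$ has bounded tree depth, then $p\text{-Hom}(\mathcal A)\in\text{para-L}$.*

For classes of bounded arity, this is the Classification Theorem of Chen and Müller [1, Theorem 3.1]. It refines the tractable side of Grohe's dichotomy [3].

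### Earlier proofs

We know of two proofs. The original one [1] uses four separate constructions, which:

- turn a tree decomposition into a coloured tree (Lemma 3.4);
- pass from a minor to a graph containing it (Lemma 3.7);
- pass from a Gaifman graph to a structure (Lemma 3.8);
- remove the colours from a core (Lemma 3.9).

It quotes the Excluded Tree and Excluded Path Theorems, and it obtains part 3 through first-order model checking.

The second proof [2], also by Chen and Müller, unifies the first two constructions by means of *graph deconstructions*. A separate theorem passes between coloured graphs and structures, and both excluded-minor theorems are again quoted. That paper also establishes a finer hierarchy under weaker reductions, which we do not reprove.

The Excluded Tree Theorem is due to Robertson and Seymour [4]. Its sharp form [5] has short proofs by Diestel [6] and Seymour [7]; the latter uses maximal separations and Menger's theorem. A version with an exponential bound follows from a pebbling algorithm of Cattell, Dinneen and Fellows [8].

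### What is new

The contribution is a shorter proof that invokes no outside theorem.

- **One construction replaces four** (Lemma 2). We decompose the source query directly over the core of the target query. The construction is about as simple as the first of the four above, and it gives upper and lower bounds alike. We never compose reductions. The intermediate classes of minors, Gaifman graphs and coloured cores disappear, and so do the partial reductions that [1] introduces because those classes may be undecidable.
- **One search replaces both excluded-minor theorems** (Lemma 3). Any bound suffices here, so a greedy argument is enough. With branching $2$, the search is the algorithm of [8] without its token labels. With branching $1$, it is depth-first search. Neither case is a new graph-theoretic result, but one invariant proves both.
- **Bounded arity is not needed**, when relations are given as lists of tuples. Both [1] and [2] assume it.

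We also use several known ideas. Decompositions over arbitrary graphs come from Diestel and Kühn [9], and their use for reductions comes from [2]. Taking partial homomorphisms as elements is as in [1], and projecting onto a core is as in [3]. Our algorithm for part 3 directly evaluates the formula used in [1].

## 2. Definitions

**Structures.** A structure $\mathbf A$ has a finite nonempty universe $A$ and finitely many relations. A *tuple of* $\mathbf A$ is a member of one of its relations. It *lies in* a set $X$ if all its entries belong to $X$.

For $X\subseteq A$, a map $f:X\to B$ is a *partial homomorphism* from $\mathbf A$ to $\mathbf B$ if $f(\bar a)\in R^{\mathbf B}$ whenever $\bar a\in R^{\mathbf A}$ lies in $X$. It is a *homomorphism* if $X=A$. We write $\mathbf A\to\mathbf B$ if a homomorphism exists.

A structure is a *core* if all its endomorphisms are injective. The *core of* $\mathbf A$, written $\mathrm{core}(\mathbf A)$, is a smallest substructure to which $\mathbf A$ maps homomorphically. It is a core, it is unique up to isomorphism, and it can be found by exhaustive search. It maps to exactly the same structures as $\mathbf A$. Each $T^*$ is a core, since its only endomorphism is the identity.

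The *Gaifman graph* $G(\mathbf A)$ has vertex set $A$. Two distinct elements are adjacent if they occur in a common tuple.

**Decompositions.** A *decomposition of $\mathbf A$ over a graph $G$* is a family of *bags* $X_v\subseteq A$, for $v\in V(G)$, such that:

- **(D1)** for each $a\in A$, the set $\{v: a\in X_v\}$ is nonempty and connected in $G$;
- **(D2)** each tuple of $\mathbf A$ lies in some bag.

Bags may be empty. We write $\mathbf A\preceq_w G$ if there is such a decomposition in which every bag has at most $w$ elements.

The *treewidth* of a graph $H$ is the least $w$ such that $H\preceq_{w+1}T$ for some tree $T$. The *pathwidth* $\mathrm{pw}(H)$ is defined in the same way with $T$ a path. By repeating a bag, we may assume that this path has at least two vertices.

The *tree depth* $\mathrm{td}(H)$ is the least number of levels in a rooted forest on $V(H)$ in which the ends of every edge of $H$ are *comparable*, that is, one is an ancestor of the other. (Counting edges instead of levels changes the value by one.) The treewidth, pathwidth and tree depth of a structure are those of its Gaifman graph.

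**Complexity.** Relations are encoded as lists of tuples. The parameter is the length $\|\mathbf A\|$ of the encoding of $\mathbf A$. At bounded arity, this and the size measure of [1] are computably bounded in each other, so they give the same notions below.

*Pl-space* means space $\varphi(\|\mathbf A\|)+O(\log n)$, where $\varphi$ is computable and $n$ is the input length. The class para-L consists of the problems decidable in pl-space. A *pl-reduction* ($\le_{\rm pl}$) is a many-one reduction computed in pl-space with a write-only output tape, whose output parameter is computably bounded in the input parameter. We write $\equiv_{\rm pl}$ for reducibility in both directions.

A *precomputation* is a computation that reads only $\mathbf A$ and always halts. There are finitely many encodings of each length, so its space and output size are bounded by a computable function of $\|\mathbf A\|$.

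In particular, for decidable $\mathcal A$ we can test whether $\mathbf A\in\mathcal A$ in pl-space. Inputs that fail this test or are malformed are rejected, or mapped to a fixed no-instance. We ignore them from now on.

We need one standard observation.

**Lemma 1.** *A decomposition of $G(\mathbf A)$ over a tree is also a decomposition of $\mathbf A$.*

*Proof.* Only (D2) needs checking. Root the tree, and let $t_a$ be the node nearest the root whose bag contains $a$. By (D1), $t_a$ is an ancestor of every node whose bag contains $a$. Given a nonempty tuple, choose an entry $a$ with $t_a$ deepest. Any other entry $b$ shares a bag $X_s$ with $a$. Then $t_a$ lies on the path from $t_b$ to $s$, so $b\in X_{t_a}$ by (D1). ∎

## 3. One reduction

**Lemma 2.** *Let $\mathcal A$ and $\mathcal C$ be decidable classes, where $\mathrm{core}(\mathcal C)$ has bounded treewidth. Suppose there is a constant $w$ such that for every $\mathbf A\in\mathcal A$ some $\mathbf C\in\mathcal C$ satisfies*
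$$\mathrm{core}(\mathbf A)\preceq_w G(\mathrm{core}(\mathbf C)).$$
*Then $p\text{-Hom}(\mathcal A)\le_{\rm pl}p\text{-Hom}(\mathcal C)$.*

*Proof.* Given $(\mathbf A,\mathbf B)$, replace $\mathbf A$ by its core. By exhaustive search, find $\mathbf C\in\mathcal C$, its core $\mathbf D$, and a decomposition $(X_v)_{v\in D}$ of $\mathbf A$ over $G(\mathbf D)$ with bags of size at most $w$. The search halts by hypothesis, so all this is a precomputation.

Define a structure $\mathbf B'$ in the vocabulary of $\mathbf D$:
$$B'=\{(v,f): v\in D,\ \ f:X_v\to B\text{ is a partial homomorphism from }\mathbf A\text{ to }\mathbf B\},$$
$$R^{\mathbf B'}=\{((v_1,f_1),\dots,(v_s,f_s))\in (B')^s : (v_1,\dots,v_s)\in R^{\mathbf D},\ \ f_1\cup\dots\cup f_s\text{ is a function}\}.$$
We claim that $\mathbf A\to\mathbf B$ if and only if $\mathbf D\to\mathbf B'$.

If $h:\mathbf A\to\mathbf B$ is a homomorphism, then $v\mapsto(v,h|_{X_v})$ is a homomorphism $\mathbf D\to\mathbf B'$.

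Conversely, let $g:\mathbf D\to\mathbf B'$ be a homomorphism. Its first coordinate $\sigma$ is an endomorphism of the core $\mathbf D$, hence a permutation. The inverse of $\sigma$ is a power of $\sigma$, so it too is an endomorphism. Replacing $g$ by $g\circ\sigma^{-1}$, we may assume that $g(v)=(v,f_v)$ for all $v\in D$.

If $u$ and $v$ are adjacent in $G(\mathbf D)$, they occur in a common tuple, so $f_u$ and $f_v$ agree on $X_u\cap X_v$. By (D1), the union $h=\bigcup_v f_v$ is therefore a function defined on all of $A$. By (D2), each tuple of $\mathbf A$ lies in the domain of some $f_v$, so $h$ is a homomorphism. This proves the claim.

The reduction outputs $(\mathbf C,\mathbf B')$. This is correct because $\mathbf C$ and $\mathbf D$ map to the same structures. (If $B'$ is empty, then $\mathbf A\not\to\mathbf B$, and we output a fixed no-instance.) Since $\mathbf C$ is precomputed, the new parameter is computably bounded.

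It remains to check the space. By Lemma 1 and the treewidth bound, every tuple of $\mathbf D$ has at most $r$ distinct entries, for a constant $r$. An element of $B'$ is specified by an element of $D$ and at most $w$ elements of $B$. A tuple of $\mathbf B'$ is specified by a tuple of $\mathbf D$ and at most $rw$ elements of $B$, namely the values of $f_1\cup\dots\cup f_s$. So we can run through all candidates using the precomputed data and a constant number of pointers into the input, and test each candidate by scanning $\mathbf B$. An element of $B'$ can be numbered by counting its predecessors in this enumeration. Thus $\mathbf B'$ can be written in pl-space. ∎

## 4. One search

A *model* of a graph $F$ in a graph $G$ is a family $(Z_v)_{v\in V(F)}$ of disjoint, nonempty, connected vertex sets of $G$ such that an edge of $G$ joins $Z_u$ to $Z_v$ whenever $uv$ is an edge of $F$.

Let $K(d,k)$ be the complete $d$-ary rooted tree with $k$ levels. So $K(1,k)$ is a path on $k$ vertices, and $K(2,k)$ has $2^k-1$ vertices.

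**Lemma 3.** *Let $d\in\{1,2\}$, and suppose that $G$ contains no model of $K(d,k)$. Then $\mathrm{pw}(G)<2^k$. If $d=1$, then also $\mathrm{td}(G)\le k$.*

*Proof.* We search $G$. Each vertex is first *new*, then *active*, and finally *retired*. We maintain the following invariant.

> The active vertices are the nodes of a rooted tree $F$, possibly empty, with at most $k$ levels and at most $d$ children per node. The tree $F$ has a model $(Z_v)$ in $G$ that uses no new vertex and satisfies $v\in Z_v$ for every node $v$.

The edges of $F$ need not be edges of $G$. Initially all vertices are new. We repeat the following step until all are retired.

If $F$ is empty, activate any new vertex $u$ as its root, with $Z_u=\{u\}$. Otherwise, note that $F$ is not $K(d,k)$, because $F$ has a model in $G$. So we can choose a node $v$ on one of the first $k-1$ levels that has fewer than $d$ children. There are two cases.

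- **Grow.** If $v$ has a new neighbour $u$ in $G$, activate $u$ as a child of $v$, with $Z_u=\{u\}$.
- **Retire.** Otherwise, retire $v$ and remove it from $F$. It has at most one child, since $d\le2$. If it has a child $c$, move $c$ with its subtree up into the place of $v$, and replace $Z_c$ by $Z_c\cup Z_v$.

Growing preserves the invariant, because the edge $uv$ joins $Z_u$ to $Z_v$. Retiring increases no node's level or number of children. Also, $Z_c\cup Z_v$ is connected, and it is joined to the set of the parent of $v$ if there is one. So retiring preserves the invariant too.

Each step advances the status of one vertex. Hence the search ends, and each vertex is active during one nonempty interval of time.

*The two ends of any edge of $G$ are active simultaneously at some time.* Indeed, when the first end is about to retire, it has no new neighbour, so the other end is neither new nor retired.

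The successive sets of active vertices therefore form a decomposition of $G$ over a path. Each has fewer than $2^k$ elements, so $\mathrm{pw}(G)<2^k$.

If $d=1$, only childless nodes retire, so no node ever changes its parent or level. The parents assigned at activation then define a rooted forest on $V(G)$ with at most $k$ levels. Whenever $F$ is nonempty, it is a path descending from a root of this forest. So simultaneously active vertices are comparable, and $\mathrm{td}(G)\le k$. ∎

**Corollary 4.** *Let $T$ be a tree with $k$ vertices. Then $T^*\preceq_2G$ in each of the following cases:*

- *(a) $\mathrm{pw}(G)\ge 2^k$;*
- *(b) $T$ is a path and $\mathrm{td}(G)>k$.*

*Proof.* Root $T$, choosing an end as the root in case (b). Let $L$ be the usual first-child/next-sibling tree of $T$: for each vertex $t$ with children $c_1,\dots,c_m$, replace the edges $tc_1,\dots,tc_m$ by the path $t\,c_1c_2\cdots c_m$.

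The rooted tree $L$ has $k$ vertices and at most two children per vertex, so it is a subtree of $K(2,k)$. In case (b), $L=T=K(1,k)$. In either case, Lemma 3 gives a model $(Z_t)$ of $L$ in $G$.

Give each vertex of $Z_t$ the bag consisting of $t$ and its parent in $T$, if it has one. Give all other vertices of $G$ the empty bag. Every vertex and every edge of $T$ lies in a bag, so (D2) holds. The vertices whose bags contain $t$ form the set $Z_t\cup Z_{c_1}\cup\dots\cup Z_{c_m}$. This set is connected because $t\,c_1\cdots c_m$ is a path in $L$, so (D1) holds. ∎

## 5. Proof of the theorem

**Parts 1 and 2.** The classes $\mathcal T^*$ and $\mathcal P^*$ are decidable classes of cores of treewidth at most one, and $G(T^*)=T$. So each of $\mathcal A$, $\mathcal T^*$ and $\mathcal P^*$ can play either role in Lemma 2.

By Lemma 1, the structures in $\mathrm{core}(\mathcal A)$ have decompositions over trees with bags of bounded size. In part 2, the trees can be taken to be paths. Lemma 2 therefore reduces $p\text{-Hom}(\mathcal A)$ to $p\text{-Hom}(\mathcal T^*)$ in part 1, and to $p\text{-Hom}(\mathcal P^*)$ in part 2.

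Conversely, let $T$ be any tree in part 1, or any path in part 2. The cores have unbounded pathwidth or unbounded tree depth, respectively. So Corollary 4 gives $\mathbf A\in\mathcal A$ with $T^*\preceq_2G(\mathrm{core}(\mathbf A))$. Lemma 2, with $w=2$, gives the reverse reductions.

**Part 3.** Let the constant $\ell$ bound the tree depth of $\mathrm{core}(\mathcal A)$. Given $(\mathbf A,\mathbf B)$, replace $\mathbf A$ by its core. Precompute a rooted forest on $A$ with at most $\ell$ levels in which elements adjacent in $G(\mathbf A)$ are comparable. The entries of any tuple are pairwise comparable, so they lie on one path descending from a root.

For $a\in A$ and a map $f$ from the proper ancestors of $a$ to $B$, define recursively:

> $\mathrm{Test}(a,f)$ holds if there is $b\in B$ such that $f'=f\cup\{(a,b)\}$ is a partial homomorphism and $\mathrm{Test}(c,f')$ holds for every child $c$ of $a$.

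Accept if and only if $\mathrm{Test}(a,\emptyset)$ holds for every root $a$.

If $\mathbf A\to\mathbf B$, a homomorphism supplies all the witnesses $b$, so we accept. Conversely, if we accept, choose witnesses from the roots downwards. The resulting map $A\to B$ is a partial homomorphism on every path descending from a root, so it is a homomorphism.

We evaluate $\mathrm{Test}$ by looping over $b$ and $c$ and reusing space. The recursion has depth at most $\ell$. Each level stores only $a$, $c$ and a pointer to $b$, and the map $f$ can be read from the stack. Partial homomorphisms are checked by scanning $\mathbf B$. The algorithm therefore runs in pl-space. ∎

## References

1. H. Chen and M. Müller. The fine classification of conjunctive queries and parameterized logarithmic space complexity. *PODS 2013*; arXiv:1306.5424. Numbering follows the arXiv version.
2. H. Chen and M. Müller. One hierarchy spawns another: graph deconstructions and the complexity classification of conjunctive queries. *ACM Trans. Comput. Logic* 18(4), 2017; arXiv:1307.1353.
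3. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. *J. ACM* 54(1), 2007.
4. N. Robertson and P. D. Seymour. Graph minors. I. Excluding a forest. *J. Combin. Theory Ser. B* 35 (1983), 39–61.
5. D. Bienstock, N. Robertson, P. D. Seymour and R. Thomas. Quickly excluding a forest. *J. Combin. Theory Ser. B* 52 (1991), 274–283.
6. R. Diestel. Graph minors I: a short proof of the path-width theorem. *Combin. Probab. Comput.* 4 (1995), 27–30.
7. P. Seymour. A shorter proof of the path-width theorem. arXiv:2309.05100, 2023.
8. K. Cattell, M. J. Dinneen and M. R. Fellows. A simple linear-time algorithm for finding path-decompositions of small width. *Inform. Process. Lett.* 57 (1996), 197–203; arXiv:math/9410211.
9. R. Diestel and D. Kühn. Graph minor hierarchies. *Discrete Appl. Math.* 145 (2005), 167–182.
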